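\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Om{\Omega}
\newcommand\na{\nabla}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand{\fb}[1]{\partial\{#1>0\}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Monotonicity and growth for a biharmonic free boundary problem]
{Short proofs of monotonicity and growth\\ for a biharmonic free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers and one-phase minimizers of
\[
J[u]=\int_\Om\Big(|\Delta u|^2+\chi_{\{u>0\}}\Big)
\]
under Navier conditions. We give a short, self-contained proof of the planar
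monotonicity theorem of Dipierro, Karakhanyan and Valdinoci, including the
boundedness of the monotone quantity and the homogeneity of blow-ups. Their
assumptions on the flatness and on the measure of the free boundary are not needed.
The proof consists of one variation and one elementary inequality for $x\log|x|$.

We also revisit their two other principal results, in every dimension.
Nondegeneracy is proved with no density assumption. The dichotomy between rank-2
flatness and quadratic growth is proved at each single scale, with an explicit
rate. For $n\ge3$, our dichotomy measures flatness by a one-sided distance,
as the original proof does, and not by the Hausdorff distance of the original
statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Mathematical framework and motivations}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, and fix
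$u_0\in W^{2,2}(\Om)$. Following \cite{DKV}, we set
\[
J[u]=J[u,\Om]:=\int_\Om\Big(|\Delta u|^2+\chi_{\{u>0\}}\Big),\qquad
\mathcal A:=\big\{u\in W^{2,2}(\Om):\ u-u_0\in W^{1,2}_0(\Om)\big\}.
\]
A \emph{minimizer} is a minimum point of $J$ in $\mathcal A$. A \emph{one-phase
minimizer} is a minimum point of $J$ in $\{u\in\mathcal A: u\ge0\}$. Both notions
are preserved by the scaling $u\mapsto R^{-2}u(x_0+R\,\cdot)$, the domain and the
datum being rescaled accordingly. A point of $\Om\cap\fb u$ is \emph{singular} if
$\na u$ vanishes there. (That minimizers are $C^1$ is proved along the way.)

This is a fourth order analogue of the problem of Alt and Caffarelli \cite{AC}.
The analysis of singular points in \cite{DKV} culminates in a monotonicity theorem
in the plane, \cite[Theorem 1.12]{DKV}, which plays the role of Weiss's formula
\cite{W}. This is the result that we regard as the main theorem of \cite{DKV}, and
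our first aim is to prove it directly from the definition of minimality.

\subsection{Comparison with the existing literature}

The monotonicity theorem has two parts: an identity for a quantity $E(r)$, and a
bound on $E(r)$ as $r\to0$. In \cite{DKV}, the identity comes from a mollified
domain variation formula, after third order terms are removed and $u\,\Delta^2u$ is
shown to vanish, separately for the two kinds of minimizers. For minimizers, the
bound rests on a BMO estimate for $\Delta u$, Calder\'on--Zygmund theory,
Caccioppoli inequalities, and a growth dichotomy obtained by compactness and
Liouville's theorem.

The closest work for the identity is that of Lamboley and Nahon
\cite[Section 3]{LN}. They derive it for the functional with $\chi_{\{u\ne0\}}$,
using exponential coordinates and inner variations, and we claim no novelty for
these two ideas. They rewrite the energy by integrations by parts on a
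half-cylinder, which require an a priori growth estimate at infinity. We vary the
energy as it stands, so the identity uses nothing beyond $u\in W^{2,2}$.

Our main saving is in the bound, where all the tools listed above are replaced by
the half page of Section \ref{sec:plane}. There we write $u$ as a biharmonic
potential, an idea of Caffarelli and Friedman \cite{CF} which M\"uller \cite{M}
applied to $J$. By means of the BMO estimate, semiconvexity and a blow-up analysis,
M\"uller showed that planar minimizers with smooth positive boundary data have no
singular points at all. For such data this is stronger than our growth estimate,
but it does not concern general data or one-phase minimizers. For the functional
with $\chi_{\{u\ne0\}}$, De Philippis, Hirsch and Nahon \cite{DHN} recently proved
$C^{1,1}$ regularity by a BMO estimate and an iteration. Like them, we exploit that
a large Hessian leaves no room for one of the phases. In our setting no iteration
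is needed.

\subsection{Main results}

We prove the following facts.
\begin{itemize}
\item In the plane, minimizers grow at most quadratically at every singular point,
and the monotonicity theorem holds with no assumption on the free boundary.
\item In any dimension and at any single scale, either $u$ obeys a quadratic bound
near a singular point, or the free boundary lies close to a quadratic cone.
\item Minimizers are nondegenerate at every free boundary point.
\end{itemize}
Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$.
When $B_{2R}(x_0)\subset\Om$ we write
\[
K:=1+\frac1{R^{n+2}}\int_{B_{2R}(x_0)}|u|.
\]

\subsubsection{Quadratic growth in the plane, and the monotonicity formula}

The first statement contains the planar case of \cite[Theorem 1.7]{DKV}, and has no
hypothesis on flatness.

\begin{theorem}\label{thm:plane}
Let $n=2$ and let $u$ be a minimizer. Then $u\in C^1(\Om)$. If $x_0$ is a singular
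point and $B_{2R}(x_0)\subset\Om$, then
\[
|\na u(x)|\le CK|x-x_0|\quad\text{and}\quad |u(x)|\le CK|x-x_0|^2
\qquad\text{in }B_{R/2}(x_0).
\]
\end{theorem}

In polar coordinates $(r,\theta)$, the quantity introduced in \cite{DKV} is
\begin{equation}\label{E}
E(r):=\int_{\p B_r}\left(\frac{\Delta u\,u_r}{2r^2}-\frac{5u_r^2}{2r^3}
-\frac{u\,\Delta u}{r^3}+\frac{6uu_r}{r^4}+\frac{u_\theta u_{\theta r}}{r^4}
-\frac{4u^2}{r^5}-\frac{3u_\theta^2}{2r^5}\right)+\frac{J[u,B_r]}{4r^2}.
\end{equation}
For $u\in W^{2,2}$ this expression is defined for almost every $r$.

\begin{theorem}[Main theorem]\label{thm:mono}
Let $n=2$ and $B_\tau\subset\subset\Om$, and let $u$ be a minimizer or a one-phase
minimizer.
\begin{itemize}
\item[$\bf 1^\circ$] The function $E$ has a continuous nondecreasing
representative, and for $0<\tau_1<\tau_2\le\tau$
\begin{equation}\label{mono}
E(\tau_2)-E(\tau_1)=\int_{\tau_1}^{\tau_2}\frac1{r^2}\int_{\p B_r}
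\left[\Big(\frac{u_{\theta r}}r-\frac{2u_\theta}{r^2}\Big)^2
+\Big(u_{rr}-\frac{3u_r}r+\frac{4u}{r^2}\Big)^2\right]dr.
\end{equation}
\item[$\bf 2^\circ$] Suppose also that $0$ is a singular point and, in the
one-phase case, that $u$ is $C^{1,1}$ near $0$. Then $E$ is bounded in $(0,\tau)$.
If $E$ is constant there, then $u$ is homogeneous of degree two in $B_\tau$.
Moreover, for every $\rho_k\to0^+$, a subsequence of $\rho_k^{-2}u(\rho_kx)$
converges locally uniformly, and every such limit is homogeneous of degree two
(possibly zero).
\end{itemize}
\end{theorem}

This contains \cite[Theorems 1.12 and 1.13]{DKV}. Those theorems assume in
addition that the free boundary is not rank-2 flat (for minimizers) or that it has
measure zero (for one-phase minimizers).

\subsubsection{Rank-2 flatness, and a dichotomy at a single scale}

Let $P_2$ be the set of quadratic forms $p$ with $\sup_{B_1}|p|=1$. Given
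$x_0\in\fb u$ and $r>0$, put
\[
\Sigma:=\fb u\cap B_r(x_0),\qquad S_p:=\{x\in B_r(x_0): p(x-x_0)=0\}.
\]
With $d(A,B):=\sup_{a\in A}\dist(a,B)$, define
\[
h(r,x_0):=\inf_{p\in P_2}\max\big\{d(\Sigma,S_p),\,d(S_p,\Sigma)\big\},\qquad
h_*(r,x_0):=\inf_{p\in P_2}d(\Sigma,S_p).
\]
In the language of \cite{DKV}, the inequality $h(r,x_0)<\delta r$ is
$\delta$-rank-2 flatness at level $r$.

\begin{theorem}\label{thm:dic}
Let $u$ be a minimizer, $x_0$ a singular point and $B_{2R}(x_0)\subset\Om$. For
every $\delta\in(0,1)$ and $r\in(0,R]$, at least one of the following holds:
\begin{itemize}
\item[(a)] $\sup_{B_r(x_0)}|u|\le CK\delta^{-4}r^2$;
\item[(b)] $h(r,x_0)<\delta r$;
\item[(c)] $d(\Sigma,\Pi\cap B_r(x_0))<\delta r$ for some hyperplane $\Pi$ through
$x_0$.
\end{itemize}
In particular, {\rm(a)} holds at each level $r\le R$ at which
$h_*(r,x_0)\ge\delta r$.
\end{theorem}

One limitation should be made explicit. In \cite[Theorem 1.7]{DKV}, quadratic growth
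is asserted when $h\ge\delta r$ at all levels, while the proof uses the stronger
condition $h_*\ge\delta r$. Theorem \ref{thm:dic} recovers what that proof gives,
and Theorem \ref{thm:plane} gives the assertion with $h$ when $n=2$. We do not prove
the assertion with $h$ when $n\ge3$; see Appendix \ref{app}. This has no bearing on
Theorem \ref{thm:mono}.

\subsubsection{Growth from below}

\begin{theorem}\label{thm:nondeg}
Let $u$ be a minimizer, $x_0\in\overline{\{u>0\}}$ and
$B_r(x_0)\subset\subset\Om$. Then $\sup_{B_r(x_0)}u\ge c\,r^2$.
\end{theorem}

This contains both claims of \cite[Theorem 1.8]{DKV}, with a dimensional constant.
The density, covering and John conditions considered there are not required.

\subsection{Organization of the paper}

Section \ref{sec:first} records the basic consequences of minimality. Theorems
\ref{thm:plane} and \ref{thm:mono} are proved in Sections \ref{sec:plane} and
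\ref{sec:mono}, and the proof of the main theorem ends there. Sections
\ref{sec:dic} and \ref{sec:nondeg} treat Theorems \ref{thm:dic} and
\ref{thm:nondeg}, and the appendix compares $h$ with $h_*$. We take for granted
only textbook facts on Sobolev functions and on the operators $\Delta$ and
$\Delta^2$.

\section{Additive variations of $J$}\label{sec:first}

If $u$ is a minimizer and $\phi\in W^{2,2}(\Om)\cap W^{1,2}_0(\Om)$, the inequality
$J[u]\le J[u-\phi]$ reads
\begin{equation}\label{basic}
|\{u>0\}|-|\{u>\phi\}|\le\int_\Om|\Delta\phi|^2-2\int_\Om\Delta u\,\Delta\phi .
\end{equation}
The next lemma is essentially known. For (i), compare \cite[Section 4]{DKV} and
\cite[Section 2]{M}. Part (ii) is a dual form of the usual comparison with the
biharmonic replacement.

\begin{lemma}\label{lem:first}
Let $u$ be a minimizer.
\begin{itemize}
\item[(i)] The distribution $\mu:=-\Delta^2u$ is a nonnegative Radon measure, and
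$\Delta u\ge0$ a.e.\ in $\Om$.
\item[(ii)] For every ball $B\subset\Om$ and every $\phi\in C_0^\infty(B)$,
\[
\left|\int_B\Delta u\,\Delta\phi\right|\le|B\cap\{u\le0\}|^{1/2}\,
\|\Delta\phi\|_{L^2(B)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\phi\ge0$, the left side of \eqref{basic} is nonnegative. Replacing $\phi$ by
$\e\phi$ and letting $\e\to0^+$ gives $\int\Delta u\,\Delta\phi\le0$, so $\mu\ge0$.
The solution $\phi\in W^{2,2}\cap W^{1,2}_0$ of $\Delta\phi=\min\{\Delta u,0\}$ is
nonnegative by the maximum principle. With this choice we get
$\int\min\{\Delta u,0\}^2\le0$, which completes (i).

If $\phi\in C_0^\infty(B)$, the left side of \eqref{basic} is at least
$-|B\cap\{u\le0\}|$. Hence
\[
s^2\int|\Delta\phi|^2-2s\int\Delta u\,\Delta\phi+|B\cap\{u\le0\}|\ge0
\qquad\text{for all }s\in\R,
\]
and (ii) says that the discriminant is nonpositive.
\end{proof}

\section{Quadratic growth in the plane, and proof of
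Theorem \ref{thm:plane}}\label{sec:plane}

Let $F(x):=x\log|x|$ for $x\in\R^2$, with $F(0):=0$. For $x\ne0$ and all $y$,
\begin{equation}\label{F}
\big|F(x-y)-F(-y)-x\log(|x|+|y|)\big|\le C|x|.
\end{equation}
Indeed, $F(\lambda x)=\lambda F(x)+\lambda x\log\lambda$ for $\lambda>0$, so both
sides are homogeneous of degree one in $(x,y)$, and we may assume $|x|+|y|=1$. If
$|x|\ge1/4$, we use that $F$ is bounded in $\overline{B_1}$. If $|x|<1/4$, the
segment from $-y$ to $x-y$ lies in $\overline{B_1}\setminus B_{1/2}$, where $DF$ is
bounded.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
By scaling, let $x_0=0$ and $R=1$. Lemma \ref{lem:first}(ii), applied to a cut-off
function, gives $\mu(B_1)\le C$. The function
$\Gamma(x):=\frac1{8\pi}|x|^2(\log|x|-\frac12)$ is a $C^1$ fundamental solution of
$\Delta^2$, and $4\pi\na\Gamma=F$. Therefore
\[
u(x)=g(x)-\int_{B_1}\Gamma(x-y)\,d\mu(y),
\]
where $g$ is biharmonic in $B_1$ and $\|g\|_{L^1(B_1)}\le CK$. Such a formula holds
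around every point of $\Om$, so $u\in C^1(\Om)$. By interior estimates,
$|D^2g|\le CK$ in $B_{1/2}$.

Since $\na u(0)=0$, we obtain from \eqref{F} that, for $0<|x|<1/2$,
\begin{equation}\label{radial}
\big|\na u(x)-a(|x|)\,x\big|\le L|x|,\qquad\text{where}\quad
a(r):=-\frac1{4\pi}\int_{B_1}\log(r+|y|)\,d\mu(y)
\end{equation}
and $L=CK$. The function $a$ is continuous and nonincreasing in $(0,1/2]$.
Enlarging $L$, we may assume $|a(1/2)|\le L$. It remains to bound $a$ from above.

Either $a\le2L$ throughout, or $a(\rho)=2L$ for some $\rho\in(0,1/2)$. In the second
case \eqref{radial} gives $x\cdot\na u\ge L|x|^2$ in $B_\rho$. As $u(0)=0$, it
follows that $u>0$ in $B_\rho\setminus\{0\}$, and so $\mu(B_\rho)=0$ by Lemma
\ref{lem:first}(ii). Consequently, for $r<\rho$,
\[
a(r)=2L+\frac1{4\pi}\int_{B_1\setminus B_\rho}\log\frac{\rho+|y|}{r+|y|}\,d\mu(y)
\le2L+\frac{\log2}{4\pi}\,\mu(B_1).
\]
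In both cases $|a|\le CK$. Thus $|\na u(x)|\le CK|x|$ in $B_{1/2}$, and the bound on
$u$ follows by integration.
\end{proof}

\section{Monotonicity formula: proof of Theorem \ref{thm:mono}}\label{sec:mono}

Fix $\tau'>\tau$ with $B_{\tau'}\subset\subset\Om$. For
$t=\log r\in I:=(-\infty,\log\tau')$, write
\[
u=r^2w(t,\theta),\qquad\av{\,\cdot\,}:=\int_0^{2\pi}\cdot\;d\theta,\qquad
j(t):=e^{-2t}J[u,B_{e^t}].
\]
Then $w\in W^{2,2}_{\rm loc}(I\times\mathbb S^1)$, and
\[
\Delta u=f:=w_{tt}+4w_t+4w+w_{\theta\theta},\qquad
(e^{2t}j)'=e^{2t}\av{f^2+\chi_{\{w>0\}}}.
\]
Primes denote derivatives in $t$, in the sense of distributions. We also have
\[
u_r=r(2w+w_t),\quad u_{rr}=2w+3w_t+w_{tt},\quad u_\theta=r^2w_\theta,\quad
u_{\theta r}=r(2w_\theta+w_{t\theta}).
\]
Substituting into \eqref{E}, we find
\begin{equation}\label{Ew}
\mathcal E(t):=E(e^t)=\tfrac14j+\tfrac12\av{fw_t}-G,\qquad
G:=\av{\tfrac52w_t^2+4ww_t+2w^2-w_\theta w_{t\theta}-\tfrac12w_\theta^2}.
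\end{equation}
The two expressions squared in \eqref{mono} are $w_{t\theta}$ and $w_{tt}$. Hence
claim $\bf1^\circ$ follows once we show that
\begin{equation}\label{goal}
\mathcal E'=\av{w_{tt}^2+w_{t\theta}^2}\qquad\text{in }I.
\end{equation}

\begin{proof}[Proof of $\bf1^\circ$]
Given $\eta\in C_0^\infty(I)$, let $\xi(t):=-\int_t^{\infty}e^{-2s}\eta(s)\,ds$, so
that
\begin{equation}\label{xi}
e^{2t}\xi'=\eta,\qquad e^{2t}(\xi''+2\xi')=\eta'.
\end{equation}
For small $|\e|$, the map $t\mapsto t+\e\xi(t)$ is a diffeomorphism of $I$. We
compare $u$ with
\[
u_\e:=r^2w(t+\e\xi(t),\theta),\qquad\text{that is,}\qquad
u_\e(x)=\lambda^{-2}u(\lambda x),\quad\lambda=e^{\e\xi(\log|x|)}.
\]
The factor $\lambda$ is smooth, constant near the origin, and equal to $1$ outside a
compact subset of $B_{\tau'}$. So $u_\e\in\mathcal A$, and $u_\e\ge0$ if $u\ge0$.
Thus $J[u_\e]\ge J[u]$ for both kinds of minimizers.

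Taking $t+\e\xi(t)$ as the new variable of integration, and calling it $t$ again, we
get
\[
J[u_\e,B_{\tau'}]=\int_I\omega_\e\,e^{2t}
\av{(f+\alpha_\e w_{tt}+\beta_\e w_t)^2+\chi_{\{w>0\}}}dt,
\]
where, uniformly in $t$,
\[
\alpha_\e=2\e\xi'+O(\e^2),\qquad\beta_\e=\e(\xi''+4\xi')+O(\e^2),\qquad
\omega_\e=1-\e(2\xi+\xi')+O(\e^2).
\]
Here $\alpha_\e$ and $\beta_\e$ vanish outside a fixed compact subinterval of $I$.
The term of order $\e$ must be zero, so
\[
\int_I2e^{2t}\av{f\,\big(2\xi'w_{tt}+(\xi''+4\xi')w_t\big)}dt
-\int_I(2\xi+\xi')\,(e^{2t}j)'\,dt=0.
\]
We integrate the last term by parts. There is no boundary term, because
$e^{2t}j=J[u,B_{e^t}]\to0$ as $t\to-\infty$. By \eqref{xi}, the result is
\[
\int_I\Big(4\eta\av{f(w_{tt}+w_t)}+\eta'\,\big(j+2\av{fw_t}\big)\Big)dt=0.
\]
Since $\eta$ is arbitrary,
\begin{equation}\label{noether}
\big(\tfrac14j+\tfrac12\av{fw_t}\big)'=\av{f(w_{tt}+w_t)}.
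\end{equation}

On the other hand, every smooth $w$ satisfies
\begin{align*}
\av{(w_{tt}+4w_t+4w)(w_{tt}+w_t)}&=\av{w_{tt}^2}+\av{\tfrac52w_t^2+4ww_t+2w^2}',\\
\av{w_{\theta\theta}(w_{tt}+w_t)}&=\av{w_{t\theta}^2}
-\av{w_\theta w_{t\theta}+\tfrac12w_\theta^2}'.
\end{align*}
Each bracket is quadratic in derivatives of order at most two. By density, both
identities hold in the sense of distributions for $w\in W^{2,2}_{\rm loc}$. Their
sum is $\av{f(w_{tt}+w_t)}=\av{w_{tt}^2+w_{t\theta}^2}+G'$. Together with
\eqref{noether} and \eqref{Ew}, this is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of $\bf2^\circ$]
We have $u(0)=0$ and $|\na u(x)|=O(|x|)$ near the origin. For minimizers this is
Theorem \ref{thm:plane}, and in the one-phase case it follows from the $C^{1,1}$
assumption. Hence, for some $t_0\in I$,
\begin{equation}\label{bounded}
w,\ w_t\text{ and }w_\theta\text{ are bounded in }(-\infty,t_0]\times\mathbb S^1.
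\end{equation}
Expanding $f$ in \eqref{Ew} and using
$\av{w_{\theta\theta}w_t}=-\av{w_\theta w_{t\theta}}$, we see that
\[
4\mathcal E=j+\av{w_t^2+w_\theta^2}'+2\av{w_\theta^2-(w_t+2w)^2}.
\]
Since $j\ge0$, it follows from \eqref{bounded} that $\int_{T-1}^T\mathcal E\,dt$ is
bounded below, uniformly in $T\le t_0$. By monotonicity, so is $\mathcal E(T)$. As
$E\le E(\tau)$ in $(0,\tau)$, the function $E$ is bounded.

If $E$ is constant in $(0,\tau)$, then $w_{tt}=w_{t\theta}=0$ for $t<\log\tau$, so
$w_t$ is a constant. By \eqref{bounded} this constant is zero, which means that $u$
is homogeneous of degree two in $B_\tau$.

Finally, the functions $\rho_k^{-2}u(\rho_kx)$ vanish at the origin and, for large
$k$, are uniformly Lipschitz on any given ball. So a subsequence converges locally
uniformly. Any limit has the form $r^2W$, where
$W=\lim_kw(t+\log\rho_k,\theta)$ is bounded in $\R\times\mathbb S^1$. Since $E$ is
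bounded, \eqref{goal} shows that $w_{tt}$ and $w_{t\theta}$ belong to
$L^2((-\infty,t_0)\times\mathbb S^1)$. Their translates therefore tend to zero in
$L^2_{\rm loc}$. Hence $W_{tt}=W_{t\theta}=0$, and $W_t=0$ as before.
\end{proof}

\section{Approximation by quadratic forms, and proof of
Theorem \ref{thm:dic}}\label{sec:dic}

In place of a compactness argument, we approximate $u$ directly. The device is the
classical description of Zygmund classes by smoothing kernels; see
\cite[Chapter V]{S}.

\begin{lemma}\label{lem:approx}
Every minimizer belongs to $C^1(\Om)$. Let $x_0=0$ be a singular point,
$B_2\subset\Om$ and $R=1$. Then for each $r\in(0,1]$ there is a quadratic form $q$
with $|u-q|\le C_1Kr^2$ in $B_r$, where $C_1=C_1(n)$.
\end{lemma}

\begin{proof}
Fix a radial $\varphi\in C_0^\infty(B_1)$ with $\int\varphi=1$ and
$\int|x|^2\varphi=0$. The radial function $\kappa:=-\operatorname{div}(x\varphi)$
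satisfies $\int\kappa=\int|x|^2\kappa=0$. By Newton's theorem, its Newtonian
potential is radial and belongs to $C_0^\infty(B_1)$. The integral of this potential
is $\frac1{2n}\int|x|^2\kappa=0$, so the step can be repeated. We obtain
$\kappa=\Delta^2\psi$ with $\psi\in C_0^\infty(B_1)$.

Write $\varphi_s(x):=s^{-n}\varphi(x/s)$, and likewise $\psi_s$. Then
$\p_s\varphi_s=s^3\Delta^2\psi_s$. For $s\in(0,1]$ and $x\in B_1$, let
$u^s(x):=(u*\varphi_s)(x)$. We apply Lemma \ref{lem:first}(ii) in $B_s(x)$ to the
components of $D^k\psi_s(x-\cdot)$, and find
\begin{equation}\label{LP}
|\p_sD^ku^s(x)|\le s^3\,|B_s|^{1/2}\,\|\Delta D^k\psi_s\|_{L^2}\le Cs^{1-k},
\qquad 0\le k\le3.
\end{equation}
For $k=0,1$ we integrate \eqref{LP} over $(0,r)$. This shows that $u^s\to u$ in
$C^1(B_1)$; by translation and scaling, $u\in C^1(\Om)$. For $k=3$ we integrate over
$(r,1)$ and use $|D^3u^1|\le CK$. Altogether,
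\[
|u-u^r|\le Cr^2,\qquad|\na u-\na u^r|\le Cr,\qquad|D^3u^r|\le CK/r
\qquad\text{in }B_1.
\]
If $0$ is singular, then $|u^r(0)|\le Cr^2$ and $|\na u^r(0)|\le Cr$. Taylor's
formula gives the claim with $q(x):=\frac12D^2u^r(0)x\cdot x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dic}]
Let $x_0=0$, $R=1$ and $\e:=\delta^4/100$. Take $q$ from Lemma \ref{lem:approx} and
put $m:=\sup_{B_1}|q|$. If $m\le C_1K/\e$, then (a) holds. Otherwise
$p:=q/m\in P_2$ and $U(x):=u(rx)/(mr^2)$ satisfy
\[
|U-p|\le\e\qquad\text{in }B_1.
\]
In particular, $|p(z)|\le\e$ whenever $z\in B_1$ lies in $\fb U$ or in $\{p=0\}$.
After a rotation, $p=\pm\sum_i\lambda_ix_i^2$ with
$1=\lambda_1\ge\dots\ge\lambda_n$.

Suppose first that $\lambda_n\ge-\delta^2/2$. Then every $z\in\fb U\cap B_1$
satisfies $z_1^2\le\delta^2/2+\e\le\frac34\delta^2$, and (c) holds.

Suppose now that $\lambda_n<-\delta^2/2$. Then there are unit vectors $e_\pm$ with
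$\pm p(e_\pm)>\delta^2/2$. Let $z\in B_1$ satisfy $|p(z)|\le\e$, and set
$\sigma:=\delta/4$ and $y:=(1-\sigma)z$. The closed ball
$B:=\overline{B_\sigma(y)}$ lies in $B_1$, within distance $\delta/2$ of $z$. We have
$|p(y)|\le\e$, $\sigma^2\delta^2/2>2\e$ and
\[
\tfrac12\big(p(y+\sigma e_\pm)+p(y-\sigma e_\pm)\big)=p(y)+\sigma^2p(e_\pm).
\]
Hence $\max_Bp>\e$ and $\min_Bp<-\e$. So both $p$ and $U$ change sign in $B$, and
$B$ meets both $\{p=0\}$ and $\fb U$. This gives $h(r,0)\le\delta r/2$, and (b)
holds.

The last claim follows because $h_*\le h$ and every hyperplane through the origin is
the zero set of an element of $P_2$.
\end{proof}

\section{Nondegeneracy, and proof of Theorem \ref{thm:nondeg}}\label{sec:nondeg}

We push $u$ down by a cut-off function, in the tradition of \cite{AC}, and iterate.
For the functional with $\chi_{\{u\ne0\}}$, nondegeneracy results can be found in
\cite{LN,DHN}.

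\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
Let $x_0=0$, $M:=\sup_{B_r}u>0$ and $m(r):=M/r^2$. By Lemmas \ref{lem:first} and
\ref{lem:approx}, $u$ is continuous and subharmonic. Since $u(0)\ge0$, we have
$\int_{B_r}u\ge0$, and therefore
\begin{equation}\label{L1}
\int_{B_r}|u|\le2\int_{B_r}u^+\le2M|B_r|.
\end{equation}
Fix $\zeta\in C_0^\infty(B_1,[0,1])$ equal to $1$ in $B_{1/2}$, and let
$\phi(x):=M\zeta(x/r)$. Then $\{u>\phi\}\subset\{u>0\}\setminus B_{r/2}$. So
\eqref{basic} and \eqref{L1} give
\[
|\{u>0\}\cap B_{r/2}|\le\int|\Delta\phi|^2-2\int u\,\Delta^2\phi\le CM^2r^{n-4}.
\]
By the mean value inequality on balls of radius $r/4$, we get $u\le CM^3r^{-4}$ in
$B_{r/4}$. In other words,
\[
m(r/4)\le C_0\,m(r)^3,\qquad C_0=C_0(n),
\]
and the same holds for every smaller radius.

Assume by contradiction that $\gamma:=\sqrt{C_0}\,m(r)<1$, and let $r_k:=4^{-k}r$.
By iteration, $\sqrt{C_0}\,m(r_k)\le\gamma^{3^k}$. Using \eqref{L1} and
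$\Delta u\ge0$, we deduce that
\[
\fint_{B_{r_k}}|u|\le Cr_k^2\gamma^{3^k},\qquad
\fint_{B_{r_k/2}}\Delta u\le\frac C{r_k^n}\int u\,\Delta\big(\zeta(x/r_k)\big)
\le C\gamma^{3^k}.
\]
Since $\Delta u$ is superharmonic, its mean over $B_\rho$ is nonincreasing in $\rho$.
As $\Delta u\ge0$, the second estimate forces $\Delta u=0$ in $B_r$. By the first
estimate, the harmonic function $u$ vanishes to infinite order at the origin. Hence
$u\equiv0$ in $B_r$, which contradicts $M>0$. We conclude that
$m(r)\ge C_0^{-1/2}$.
\end{proof}

\appendix
\section{A remark on the two notions of flatness}\label{app}

Since $\Om$ is bounded, $h(r,x_0)<\delta r$ for all large $r$, as one sees by taking
$p=|x|^2$. We therefore read the hypothesis of \cite[Theorem 1.7]{DKV} as a
condition on small levels.

The last step of the proof in \cite[Section 7]{DKV} passes from a lower bound on the
Hausdorff distance to the existence of free boundary points far from $\{p=0\}$. This
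is justified by a lower bound on $h_*$. A lower bound on $h$ leaves another
possibility: points of $\{p=0\}$ may be far from the free boundary.

If $p$ changes sign, the proof of Theorem \ref{thm:dic} rules this out. If $p$ is
semidefinite, closeness to $p$ is not enough. For instance, the biharmonic functions
$U_\e:=x_1^2-\e x_2^3$ converge smoothly to $x_1^2$ as $\e\to0^+$. However,
$\fb{U_\e}$ converges locally to $\{x_1=0,\ x_2\ge0\}$. In $B_1$ this set stays at a
fixed Hausdorff distance from all quadratic cones, since those are symmetric about
the origin.

We do not claim that the $U_\e$ are minimizers, so this is not a counterexample to
\cite[Theorem 1.7]{DKV}. It shows why alternative (c) appears in Theorem
\ref{thm:dic}. We leave open whether that alternative can be dropped when $n\ge3$.

\end{document}
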